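# Dynamics of a single-mode quantized field interacting nonlinearly and non-resonantly with any number of V-type atoms: threshold and exact rate of collapse onto a Fock state

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the non-resonant passage of $N$ V-type three-level atoms through a lossless cavity, for any intensity-dependent coupling $f(n)$, any initial field and any sequence of detection results. We then determine the field for large $N$, for unequal couplings and detunings and generic transit times. For $f(n)=n^{\gamma-1/2}$ with $0<\gamma<1$, the field collapses onto a Fock state, without post-selection, if and only if $\gamma\ge1/3$. For $\gamma\le1/2$ we find the growth of the photon number and, where collapse occurs, its rate, both with exact constants. With constant coupling and a coherent input, the photon number grows as $N^{2/3}$ and the infidelity is $\exp[-(\mathrm{const}+o(1))N^{1/3}]$. No measurement on the atoms improves the exponent $1/3$. For $f(n)=\sqrt n$, a coherent state collapses exactly when the Rabi angle is an irrational multiple of $\pi$, and the exponent is again $1/3$ for almost every angle. All results are analytical.

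## 1. Introduction

The Jaynes–Cummings model [1] and its intensity-dependent extensions [2] describe how single atoms reshape a cavity field. When excited atoms cross the cavity in succession, photons accumulate at trapping states [3], and detecting the atoms changes the photon statistics [4]. Fock states can be prepared in this way from the vacuum [5]. They can be obtained from coherent states by selected outcomes or adapted interaction times [6], or by nondemolition probing [7], whose convergence is governed by relative entropies [8].

Chatterjee [9] studied two resonant V-type atoms, keeping the runs in which the first leaves in its ground state. Faraji and Tavassoly [10] added detunings, unequal couplings and a nonlinearity function. They derived the two-atom state and found numerically, for $f=1$ and $f=\sqrt n$, that a coherent field becomes nonclassical.

Long sequences of detections have been studied as quantum trajectories. In finite dimension these purify when there is no dark subspace [11], and they do so exponentially fast [12]. In infinite dimension that criterion is insufficient [13]. The closest result to ours is due to Benoist, Bruneau and Pellegrini [14]. They proved that trajectories approach Fock states for thermal two-level atoms with constant coupling and no exact trapping state, but obtained no rate. The averaged field in that model can relax arbitrarily slowly, because of approximate trapping states [15].

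In this paper we extend the solution of Ref. [10] to any number of atoms and all outcomes, and we establish when and how fast the field becomes a Fock state. To our knowledge, the threshold and rates below are the first for a cavity pumped by a fixed stream of inverted atoms. They arise because unequal couplings and unequal detunings, the two features added in Ref. [10], together turn each trapping state into a Lorentzian bottleneck of computable width. Our probabilistic viewpoint follows Refs. [8,14] and Kakutani's comparison of product measures [16].

Section 2 contains the exact state and the shape of the bottlenecks. Section 3 treats the population inversion, Fock-state fidelity, field coherence, Mandel parameter and Wigner function. Section 4 summarizes the results.

## 2. The model and its solution

Each atom has upper levels $|e\rangle,|i\rangle$ and a ground level $|g\rangle$ of zero energy. With $\hbar=1$ and $\lambda_1,\lambda_2>0$,

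$$\hat H=\nu\hat n+\omega_e|e\rangle\langle e|+\omega_i|i\rangle\langle i|+\big[\hat a f(\hat n)\,(\lambda_1|e\rangle+\lambda_2|i\rangle)\langle g|+\mathrm{h.c.}\big].$$

The detunings are $\Delta_1=\omega_e-\nu$ and $\Delta_2=\omega_i-\nu$. The atoms enter one at a time in the state $|\chi\rangle=(|e\rangle+|i\rangle)/\sqrt2$. Each stays for a time $t$ and is then detected in $e$, $i$ or $g$.

Put $\lambda^2=\lambda_1^2+\lambda_2^2$ and $\theta=\lambda t$, and introduce the bright and dark states

$$|b\rangle=(\lambda_1|e\rangle+\lambda_2|i\rangle)/\lambda,\qquad |d\rangle=(\lambda_2|e\rangle-\lambda_1|i\rangle)/\lambda .$$

Then $|\chi\rangle=\beta|b\rangle+\delta|d\rangle$, with $\beta=(\lambda_1+\lambda_2)/(\sqrt2\lambda)$ and $\delta=(\lambda_2-\lambda_1)/(\sqrt2\lambda)$. In the rotating frame, $t\hat H$ acts on $\{|b,n\rangle,|d,n\rangle,|g,n+1\rangle\}$ as $H(x_n)$, where

$$H(x)=\begin{pmatrix}D_b&\kappa&x\\ \kappa&D_d&0\\ x&0&0\end{pmatrix},\qquad x_n=\theta\sqrt{n+1}\,f(n+1),$$

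$$D_b=\frac{t(\lambda_1^2\Delta_1+\lambda_2^2\Delta_2)}{\lambda^2},\quad D_d=\frac{t(\lambda_2^2\Delta_1+\lambda_1^2\Delta_2)}{\lambda^2},\quad \kappa=\frac{t\lambda_1\lambda_2(\Delta_1-\Delta_2)}{\lambda^2}.$$

Let $E_0,E_\pm$ be the roots of $\Pi(z)=z(z-\Delta_1t)(z-\Delta_2t)-x^2(z-D_d)$, and let $\vartheta_j=\beta(E_j-D_d)+\kappa\delta$. The residues of the resolvent give

$$v(x):=e^{-iH(x)}\chi=\sum_j\frac{e^{-iE_j}}{\Pi'(E_j)}\begin{pmatrix}E_j\vartheta_j\\ \beta\kappa E_j+\delta(E_j^2-D_bE_j-x^2)\\ x\vartheta_j\end{pmatrix},\tag{1}$$

with coinciding roots treated by continuity. For $r=e,i,g$ we write $v_r=\langle r|v\rangle$ and $q_r=|v_r|^2$. The emission probability is $p=q_g$, and $p_m=p(x_m)$.

Consider a record $r_1,\dots,r_N$, and let $K_j$ count the results $g$ among its first $j$ entries. Each detection multiplies the amplitude of $|m\rangle$ by $v_r(x_m)$, and adds a photon if $r=g$. An initial field $\rho$ therefore becomes

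$$\rho_N\propto\sum_{n,n'}\rho_{nn'}\Phi_n\Phi_{n'}^*\,|n+K_N\rangle\langle n'+K_N|,\qquad \Phi_n=\prod_{j=1}^N v_{r_j}(x_{n+K_{j-1}}).\tag{2}$$

The record has probability $\sum_nP_n|\Phi_n|^2$, where $P_n=\rho_{nn}$. Unequal transit times are covered by using the appropriate time in each factor.

After a first result $g$, the amplitude $v_g(x_n)$ belongs to $|n+1\rangle$. The second-atom coefficients printed in Ref. [10] assign it to $|n\rangle$, which omits the emitted photon. Equation (2) corrects this.

**Probabilistic form.** Draw a label $n$ with probability $P_n$ and start a level $m$ at $n$. Let each atom give the result $r$ with probability $q_r(x_m)$, and raise $m$ by one when $r=g$. By Eq. (2), this produces the correct statistics of the record. Moreover,

$$w_N(n)=\langle n+K_N|\rho_N|n+K_N\rangle$$

is the conditional distribution of the label given the record.

We write $\mathbb P_n,\mathbb E_n$ for a fixed label with $P_n>0$, and set $m_N=n+K_N$. The atoms entering at level $m$ form a *block*. Under $\mathbb P_n$ the blocks are independent, and their lengths $T_m$ are geometric with mean $1/p_m$. Level $M$ is reached after $S_M=\sum_{n\le m<M}T_m$ atoms.

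**Assumptions.** From now on $f(n)=n^{\gamma-1/2}$ with $0<\gamma\le1$, so that $x_m=\theta(m+1)^\gamma$. Constant coupling is $\gamma=1/2$, and $f=\sqrt n$ is $\gamma=1$. Define

$$\varphi=D_d-\frac{D_b}{2},\qquad \Gamma=\frac{|\beta\delta\kappa|\sin^2\varphi}{\theta}=\frac{\lambda_1\lambda_2\,|\lambda_1^2-\lambda_2^2|\,|\Delta_1-\Delta_2|}{2\lambda^5}\sin^2\varphi .$$

We assume that:

1. $\Gamma>0$;
2. no amplitude $v_r(x_m)$ vanishes;
3. if $\gamma=1/2$, then $\pi^2/\theta^2$ is irrational.

Each amplitude is an entire function of $t$ that is not identically zero. Hence, if $\lambda_1\ne\lambda_2$, $\Delta_1\ne\Delta_2$ and $\varphi/t\ne0$, these assumptions exclude only countably many transit times. The values $\lambda_1=0.9\lambda_2$, $\Delta_1=7\lambda_2$, $\Delta_2=15\lambda_2$ of Ref. [10] give $\Gamma\approx0.155\sin^2(4.87\lambda_2t)$.

The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants, and $\sim$ means that the ratio tends to one.

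**The bottlenecks.** As $x\to\infty$, $H(x)/x$ tends to a matrix with simple eigenvalues $0,\pm1$. Analytic perturbation theory gives

$$v(x)=\sum_{j=0,\pm1}e^{-ijx}\,v^{(j)}(1/x),\tag{3}$$

with $v^{(j)}$ analytic near zero. Expansions in $1/x$ may thus be differentiated term by term. The leading order is

$$e^{iD_b/2}v=\beta\cos x\,|b\rangle-i\beta\sin x\,|g\rangle+\delta e^{-i\varphi}|d\rangle+O(1/x).\tag{4}$$

Since $\Pi(D_d)=-\kappa^2D_d$, we have $E_0=D_d+O(x^{-2})$. The traces of $H$ and $H^2$ then give

$$E_\pm=D_b/2\pm(x+\mu/x)+O(x^{-2}),\qquad \mu=D_b^2/8+\kappa^2/2 .$$

Up to $O(x^{-2})$, the weights $x\vartheta_j/\Pi'(E_j)$ equal $\pm\beta/2+\kappa\delta/(2x)$ for $j=\pm$, and $-\kappa\delta/x$ for $j=0$. Therefore

$$ie^{iD_b/2}v_g=\beta\sin x+\frac{\beta\mu\cos x-\kappa\delta\sin\varphi+i\kappa\delta(\cos x-\cos\varphi)}{x}+O(x^{-2}).\tag{5}$$

Call $-\pi/2\le x-k\pi<\pi/2$ the $k$-th *cell*. In it, write $x=k\pi+u/(k\pi)$ and $\sigma=(-1)^k$. Equation (5) yields

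$$(k\pi)^2p\to\beta^2R_\sigma(u),\qquad R_\sigma(u)=(u-u_\sigma)^2+h_\sigma^2,\qquad h_\sigma=|\kappa\delta/\beta|(1-\sigma\cos\varphi),\tag{6}$$

where $u_\sigma=-\mu+\sigma(\kappa\delta/\beta)\sin\varphi$. The convergence is uniform for bounded $u$, and also holds for the $u$-derivative. Both widths $h_\pm$ are positive, and their harmonic mean is $h=\theta\Gamma/\beta^2$.

For large $x$ we also have

$$\begin{gathered}p\asymp\sin^2x+x^{-2}\asymp\frac{1+u^2}{k^2},\qquad p=\beta^2\sin^2x+O(1/x),\qquad p'=\beta^2\sin2x+O(1/x),\\ q_e,\,q_i\asymp1,\qquad |q_r'|\lesssim\sqrt p\quad(r=e,i,g).\end{gathered}\tag{7}$$

The lower bound on $p$ comes from Eq. (6) for bounded $u$, and from the first term of Eq. (5) otherwise. The bounds on $q_e,q_i$ come from Eq. (4). Their leading terms depend on $x$ only through $\cos x$, and the corresponding amplitudes have constant nonzero imaginary parts.

## 3. Physical properties

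### 3.1. The population inversion and the photon number

The average inversion of the first $N$ detected atoms is $1-2K_N/N$. To evaluate it for $\gamma\le1/2$, we need a rule for summing over bottlenecks.

Let $u_m$ be the coordinate of $x_m$ in its cell. Consecutive values in cell $k$ have spacing $(1+o(1))s_k$, where

$$s_k=\gamma\theta^{1/\gamma}(k\pi)^{2-1/\gamma}\sim\gamma\theta^2m^{2\gamma-1}.$$

Suppose that $0\le\psi_m\lesssim(1+u_m^2)^{-1}$. Suppose also that $\psi_m-\Psi_\sigma(u_m)\to0$ uniformly for bounded $u_m$, where $\Psi_\pm$ are continuous, $O((1+u^2)^{-1})$, and have positive integrals. We claim that, for $a\ge-1$,

$$\sum_{1\le m<M}m^ax_m\psi_m\sim\frac{\bar Y}{\pi}\sum_{1\le m<M}m^a,\qquad \bar Y=\frac12\int(\Psi_++\Psi_-)\,du.\tag{8}$$

To prove this, put $Y_k=s_k\sum_{\text{cell }k}\psi_m$. These numbers are bounded, and levels with $|u_m|>U$ contribute $O(1/U)$ to them.

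- If $\gamma<1/2$, then $s_k\to0$, and Riemann sums give $Y_k=\int\Psi_\sigma+o(1)$.
- If $\gamma=1/2$, then $s_k=s=\theta^2/2$, and $u_m=s(m+1-k^2\pi^2/\theta^2)+o(1)$ for bounded $u_m$. So $Y_k$ equals, up to $o(1)$, the function $y\mapsto s\sum_{j\in\mathbb Z}\Psi_\sigma(s(j-y))$ evaluated at $k^2\pi^2/\theta^2$. This function is continuous and 1-periodic, with mean $\int\Psi_\sigma$. By Weyl's theorem [17], the points $k^2\pi^2/\theta^2$ are equidistributed modulo one along even $k$ and along odd $k$.

In both cases the arithmetic means of $Y_k$ tend to $\bar Y$. Cell $k$ contains asymptotically $k\pi^2/s_k$ levels, so its contribution to the left side of Eq. (8) is $(1+o(1))(Y_k/\pi)\sum_{\text{cell }k}m^a$. The last sum is asymptotically a constant times a power of $k$ with exponent at least $-1$. Summation by parts now proves Eq. (8); the incomplete last cell is negligible.

Take $\psi_m=\beta^2/[(k\pi)^2p_m]$ and $a=\gamma$. Then $\Psi_\sigma=1/R_\sigma$ and $\bar Y=\pi/h$, so

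$$\sum_{m<M}\frac1{p_m}\sim\frac{M^{1+\gamma}}{(1+\gamma)\Gamma}.\tag{9}$$

Also, $\operatorname{Var}T_m\le p_m^{-2}\lesssim m^{2\gamma}/p_m$. By Eq. (9), the range $M\le m<2M$ contributes $O(M^{\gamma-1})$ to $\sum_m\operatorname{Var}T_m/m^{2+2\gamma}$, so this series converges. Kolmogorov's strong law shows that $S_M$ has the asymptotics (9) almost surely. Inverting this relation gives our first result.

**Theorem 1.** *For $0<\gamma\le1/2$ and any initial field, almost surely*

$$K_N\sim[(1+\gamma)\Gamma N]^{1/(1+\gamma)} .$$

The average inversion therefore tends to one. If the initial energy is finite, the conditional mean photon number has the same asymptotics, since it differs from $K_N$ by the convergent martingale $\sum_n nw_N(n)$.

### 3.2. The Fock-state fidelity

We measure the approach to a Fock state by

$$\mathcal F_N=\max_m\langle m|\rho_N|m\rangle=\max_nw_N(n).$$

By Lévy's martingale theorem, $w_N$ converges almost surely to the conditional distribution $w_\infty$ of the label given the whole record. The convergence is in $\ell^1$, and $w_\infty(n)>0$ almost surely under $\mathbb P_n$.

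The likelihood ratios $L_N^{(\ell)}=|\Phi_{n+\ell}/\Phi_n|^2$ are $\mathbb P_n$-martingales, and

$$1-w_N(n)=\frac{Z_N}{P_n+Z_N},\qquad Z_N=\sum_{\ell\ne0}P_{n+\ell}L_N^{(\ell)}.\tag{10}$$

Let $X_m$ be the contribution of block $m$ to $\ln L^{(\ell)}$. Write $q_r=q_r(x_m)$, $\tilde q_r=q_r(x_{m+\ell})$ and $\Lambda(y)=y-1-\ln y$. A block contains on average $q_r/p_m$ results $r$, so

$$-\mathbb E_nX_m=\frac1{p_m}\sum_rq_r\,\Lambda(\tilde q_r/q_r).\tag{11}$$

Summing a geometric series over the block length gives

$$\mathbb E_ne^{X_m/2}=\frac{\sqrt{p_mp_{m+\ell}}}{1-\sqrt{q_e\tilde q_e}-\sqrt{q_i\tilde q_i}}\le\frac{2\sqrt{p_mp_{m+\ell}}}{p_m+p_{m+\ell}}\le e^{-H_{m,\ell}/2},\tag{12}$$

where

$$H_{m,\ell}=\left(\frac{p_m-p_{m+\ell}}{p_m+p_{m+\ell}}\right)^2 .$$

If $\sum_mH_{m,\ell}=\infty$ for every $\ell\ge1$, Fatou's lemma shows that all $L_N^{(\ell)}$ with $\ell\neq0$ tend to zero. In that case $w_\infty(n)=1$ and $\mathcal F_N\to1$.

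**A fixed shift, $\gamma\le1/2$.** Fix $\ell\neq0$ and put $\epsilon_m=|x_{m+\ell}-x_m|\lesssim m^{\gamma-1}\lesssim1/x_m$. By Eq. (7), $p\asymp p_m$ between $x_m$ and $x_{m+\ell}$. Hence every partial sum of $\ln L^{(\ell)}$ within block $m$ is bounded in modulus by a variable $X_m^*$ satisfying

$$X_m^*\lesssim\epsilon_m\big(p_m^{-1/2}+p_m^{1/2}T_m\big),\qquad \mathbb E_nX_m^{*2}\lesssim\epsilon_m^2/p_m .$$

Equations (9) and (11) then give

$$\sum_{M\le m<2M}\big(\mathbb E_nX_m^{*2}+|\mathbb E_nX_m|\big)\lesssim M^{3\gamma-1},\qquad -\mathbb E_nX_m=\Lambda(p_{m+\ell}/p_m)+O(\epsilon_m^2).\tag{13}$$

If $\gamma<1/3$, both series in Eq. (13) converge when summed over all $m$. So $\ln L_N^{(\ell)}$ has a finite limit almost surely, and $w_\infty(n+\ell)>0$ whenever $P_{n+\ell}>0$. There is no collapse.

If $1/3\le\gamma\le1/2$, apply Eq. (8) to $\psi_m=\Lambda(p_{m+\ell}/p_m)/s_k^2$. This is $O((1+u_m^2)^{-1})$ by Eq. (7). By Eq. (6), its limiting form is

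$$\Psi_\sigma=\frac{\ell^2}{2}\Big(\frac{R_\sigma'}{R_\sigma}\Big)^2\quad(\gamma<\tfrac12),\qquad \Psi_\sigma=\frac1{s^2}\Lambda\Big(\frac{R_\sigma(u+\ell s)}{R_\sigma(u)}\Big)\quad(\gamma=\tfrac12).$$

Both have integral $\pi\ell^2/h_\sigma$. For the second, integrate symmetrically about $u_\sigma$: the logarithm and the odd term drop out, leaving $\ell^2\int du/R_\sigma$.

Since $s_k^2\sim\gamma^2\theta^3m^{3\gamma-2}x_m$, Eq. (8) gives

$$\sum_{n\le m<M}\Lambda(p_{m+\ell}/p_m)\sim\ell^2I(M),\qquad I(M)=\frac{(\gamma\beta\theta)^2}{\Gamma}\sum_{m=1}^Mm^{3\gamma-2}.$$

The error $\sum_{m<M}\epsilon_m^2$ is $o(I(M))$. Equation (13) also gives $\sum_m\mathbb E_nX_m^{*2}/I(m)^2<\infty$. Kolmogorov's strong law therefore applies, and $X_m^*=o(I(m))$ controls the unfinished block. Almost surely,

$$\ln L_N^{(\ell)}\sim-\ell^2I(m_N).\tag{14}$$

**All shifts together, $\gamma\le1/2$.** Equation (10) contains infinitely many shifts, so we need a uniform estimate. We claim that for all large $M$ and all $\ell\ge1$, with a constant independent of both,

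$$\sum_{M\le m<2M}H_{m,\ell}\gtrsim\min(\ell,M^{1-\gamma})\,M^{3\gamma-1}.\tag{15}$$

Put $\zeta=M^{\gamma-1}$. The range of summation contains $\asymp M^\gamma$ cells, each with $k\asymp M^\gamma$, and $\zeta k\lesssim1$.

First let $\ell\le\eta M^{1-\gamma}$, where $\eta$ is small. Then $x_{m+\ell}-x_m\asymp\ell\zeta$. By Eq. (7), for a large constant $c_0$,

$$(\ln p)'\gtrsim\frac1{x-k\pi}\qquad\text{when } c_0/k\le x-k\pi\le1 .$$

Set $y=c_0\max(1/k,\ell\zeta)$. There are $\gtrsim y/\zeta$ levels with $y\le x_m-k\pi\le2y$. For small $\eta$, each has $\ln(p_{m+\ell}/p_m)\gtrsim\ell\zeta/y$, and hence $H_{m,\ell}\gtrsim(\ell\zeta/y)^2$. The cell contributes $\gtrsim\ell^2\zeta/y\gtrsim\ell\zeta k$. Summing over cells gives Eq. (15).

Now let $\ell>\eta M^{1-\gamma}$, and put $z_m^\pm=x_{m+\ell}\pm x_m$. Then

$$p_{m+\ell}-p_m=\beta^2\sin z_m^+\sin z_m^-+O(M^{-\gamma}).$$

Each sequence $z_m^\pm$ is monotone on the range. Its increments are all comparable to one number $\varrho$, with $\eta/M\lesssim\varrho\lesssim\zeta$. For $z^-$, this follows because the modulus of its derivative in $m$ is $\theta\gamma(1-\gamma)\int_0^\ell(m+1+y)^{\gamma-2}dy$.

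The number of terms within $\varepsilon$ of $\pi\mathbb Z$ is therefore

$$\lesssim(M\varrho+1)(\varepsilon/\varrho+1)\lesssim\varepsilon M/\eta+M^\gamma .$$

For small fixed $\varepsilon$, this is below $M/4$ for each sign. At least $M/2$ levels thus have $H_{m,\ell}\gtrsim1$. Since $M\ge M^{2\gamma}$, Eq. (15) follows.

For $1/3\le\gamma\le1/2$, Eq. (15) gives $\sum_mH_{m,\ell}=\infty$, and hence collapse.

For $1/2<\gamma<1$, the spacing $\epsilon$ of the $x_m$ in cell $k$ satisfies $1/k\ll\epsilon\ll1$. Choose $m$ with $\epsilon\le x_m-k\pi\le3\epsilon$. Equation (5) gives $p_{m+\ell}/p_m\ge(1+\ell/3)^2-o(1)$, so the series again diverges.

**Theorem 2.** *Let $0<\gamma<1$, and let the initial field be any state other than a Fock state. If $\gamma\ge1/3$, then $\mathcal F_N\to1$ almost surely. If $\gamma<1/3$, then $\lim\mathcal F_N<1$ almost surely.*

The threshold $f(n)=n^{-1/6}$ is an effect of the detuned third level. At $\Delta_1=\Delta_2=0$ one has $p=\beta^2\sin^2x$ exactly. If no $p_m$ vanishes, the last argument then gives collapse for every $0<\gamma<1$.

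**The rate.** Let $1/3\le\gamma\le1/2$, and let the initial energy be finite. Hölder's inequality then gives $\sum_nP_n^{3/4}<\infty$. Denote by $Z_N^>$ the part of $Z_N$ with $\ell\ge\ell_0$.

Given $B>0$, summing Eq. (15) over dyadic ranges provides an $\ell_0$ such that

$$\sum_{n\le m<M}H_{m,\ell}\ge4BI(M)$$

for all $\ell\ge\ell_0$ and all large $M=2^j$. The Cauchy–Schwarz inequality gives $\mathbb E_nL^{3/4}\le(\mathbb E_nL^{1/2})^{1/2}$. With Eq. (12) and subadditivity of $y^{3/4}$, this yields

$$\mathbb E_n(Z^>_{S_M})^{3/4}\lesssim e^{-BI(M)} .$$

The process $(Z_N^>)^{3/4}$ is a nonnegative supermartingale, so the maximal inequality gives

$$\mathbb P_n\Big(\sup_{N\ge S_M}Z_N^>>e^{-BI(M)}\Big)\lesssim e^{-BI(M)/4}.$$

These probabilities are summable over $M=2^j$, because $I(2^j)\gtrsim j$. Since $I(2M)\lesssim I(M)$ and $B$ is arbitrary, the Borel–Cantelli lemma makes the large shifts negligible. Equation (14) controls the finitely many remaining shifts. Inserting Theorem 1 into $I(m_N)$ gives the rate.

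**Theorem 3.** *Let the initial field have finite energy and not be a Fock state. Let $\ell_*$ be the distance from the label selected by the record to the nearest other populated photon number. Almost surely,*

$$-\ln(1-\mathcal F_N)\sim\ell_*^2\,\frac{\beta^2\theta^2}{\Gamma}\times\begin{cases}\dfrac1{12}\ln N,&\gamma=\dfrac13,\\[3mm] \dfrac{\gamma^2}{3\gamma-1}\,[(1+\gamma)\Gamma N]^{\frac{3\gamma-1}{1+\gamma}},&\dfrac13<\gamma\le\dfrac12 .\end{cases}$$

For coherent and thermal states, $\ell_*=1$. With constant coupling this becomes

$$-\ln(1-\mathcal F_N)\sim\frac{(\lambda_1+\lambda_2)^2t^2}{2}\left(\frac{3N}{16\Gamma^2}\right)^{1/3}.\tag{16}$$

### 3.3. The field coherence and the best possible measurement

One might hope to accelerate the collapse by measuring the atoms jointly or in another basis. Any such measurement leaves the averaged field $\bar\rho_N$ unchanged, so its coherence sets a limit. In this subsection $f=1$, and the input is a coherent state with $\alpha\ne0$.

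Put $c_m(N)=\langle m|\bar\rho_N|m+1\rangle$ and $\mathcal C(N)=\sum_m|c_m(N)|$. From Eq. (2),

$$c_m(N+1)=a_mc_m(N)+b_{m-1}c_{m-1}(N),$$

where $b_{-1}=0$ and

$$a_m=\sum_{r=e,i}v_r(x_m)v_r^*(x_{m+1}),\qquad b_m=v_g(x_m)v_g^*(x_{m+1}).$$

Since $|a_m|+|b_m|\le1$, $\mathcal C(N)$ is nonincreasing. Equation (7) gives $|b_m|\asymp p_m$. Equation (4) gives $\langle v|v'\rangle=O(1/x)$ and $\|v''\|\lesssim1$, so Taylor's formula yields

$$1-a_m-b_m=O\big(1/(m+1)\big).\tag{17}$$

For $y>1$, define $\hat c_M(y)=\sum_{N\ge0}y^{-N-1}c_M(N)$ and $\xi_j(y)=(y-a_j)/b_j$. Iterating the recurrence gives

$$b_M\,\hat c_M(y)\prod_{j\le M}\xi_j(y)=\sum_{n\le M}c_n(0)\prod_{j<n}\xi_j(y)=:G_M(y).$$

By Eq. (9) and the arithmetic–geometric mean inequality, $\prod_{j<n}|\xi_j|\le(\mathrm{const}\cdot\sqrt n)^n$ on bounded sets of complex $y$. Also $|c_n(0)|\le|\alpha|^{2n+1}/n!$. So $G_M$ converges to an entire function $G$, faster than any exponential in $M$.

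This function is not identically zero, since $G(a_0)=c_0(0)\neq0$. Its zero at $y=1$, if any, has finite order. At $y_M=1+1/M$ we therefore have $|G_M(y_M)|\ge M^{-O(1)}$.

Equations (17) and (9) give

$$\ln\prod_{j\le M}|\xi_j(y_M)|\le\mathrm{const}\sum_{j\le M}\frac1{(j+1)p_j}\lesssim\sqrt M .$$

Consequently $|\hat c_M(y_M)|\ge e^{-c_1\sqrt M}$ for some $c_1$ and all large $M$.

Early times cannot account for this value. Let $N_0=\lfloor\eta M^{3/2}\rfloor$. For $N\le N_0$, positivity of $\bar\rho_N$ gives $|c_M(N)|\le\mathbb P(m_{N_0}\ge M)$. Labels above $M/2$ have a Poisson probability smaller than any exponential in $M$.

From any other label, the level must cross $J\gtrsim\sqrt M$ bottlenecks with $p_m\le c_2/M$, one in each cell between $M/2$ and $M$. The probability of doing so within $N_0$ atoms is at most

$$\binom{N_0}{J}\Big(\frac{c_2}M\Big)^J\le(\mathrm{const}\cdot\eta)^J .$$

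For small $\eta$, the times $N\le N_0$ thus contribute less than $\frac12e^{-c_1\sqrt M}$ to $|\hat c_M(y_M)|$. Later times contribute at most $M\mathcal C(N_0)$. By monotonicity of $\mathcal C$,

$$\mathcal C(N)\ge e^{-c_3N^{1/3}}\quad\text{for large }N.\tag{18}$$

Any state $\rho$ with Fock fidelity $\mathcal F$ satisfies

$$\sum_m|\rho_{m,m+1}|\le2\sqrt{1-\mathcal F}+(1-\mathcal F)\le3\sqrt{1-\mathcal F}.$$

Averaging over the outcomes of an arbitrary measurement on the atoms gives $\mathbb E(1-\mathcal F)\ge\mathcal C(N)^2/9$.

For the matching upper bound, note that $\mathbb E(1-\mathcal F_N)$ is the least probability of error in guessing the label from the record. Take $M=\lfloor\eta N^{2/3}\rfloor$, and guess the most probable label $n\le M$ using the first $2M$ blocks. There are three sources of error.

- The label exceeds $M$. This has probability smaller than any exponential in $M$.
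- The blocks are not finished after $N$ atoms. Choose $y\asymp1/M$ with $y\le p_m/2$ for all $m<3M$. Then $\mathbb E e^{yT_m}\le e^{2y/p_m}$. For small $\eta$, Eq. (9) bounds the probability by $e^{-yN/2}$.
- Two labels are confused. By Eqs. (12) and (15) and the bound $\min(A,B)\le\sqrt{AB}$, this has probability at most $\big(\sum_n\sqrt{P_n}\big)^2e^{-\mathrm{const}\sqrt M}$.

Each term is at most $e^{-\mathrm{const}\cdot N^{1/3}}$.

**Theorem 4.** *For $f=1$ and a coherent input, there are $c,c'>0$ such that, for large $N$, detection in the basis $e,i,g$ gives*

$$\mathbb E(1-\mathcal F_N)\le e^{-cN^{1/3}},$$

*whereas every measurement on the $N$ outgoing atoms, including joint and adaptive ones, gives*

$$\mathbb E(1-\mathcal F)\ge e^{-c'N^{1/3}}.$$

*The coherence of the unmeasured field satisfies $-\ln\mathcal C(N)\asymp N^{1/3}$.*

### 3.4. The nonlinearity function $f(n)=\sqrt n$

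For the coupling emphasized in Ref. [10], $x_m=2\pi a(m+1)$ with $a=\theta/2\pi$. Let $\|y\|$ denote the distance from a real number $y$ to the nearest integer. Equation (7) reads

$$p_m\asymp\|2a(m+1)\|^2+(m+1)^{-2}.$$

The input is again a coherent state with $\alpha\ne0$.

We use the elementary bound $\Lambda(y)\lesssim(1+|\ln y|)(\sqrt y-1)^2$. In Eq. (11), it gives

$$-\mathbb E_nX_m\lesssim\ln(m+\ell+2)\,\frac{\|v(x_{m+\ell})-v(x_m)\|^2}{p_m}\qquad(\ell\ge1).\tag{19}$$

The process $\Lambda(L_N^{(\ell)})$ is a nonnegative submartingale with mean $-\mathbb E_n\ln L_N^{(\ell)}$. Doob's inequality therefore gives

$$\mathbb P_n\Big(\min_{N\le S_M}\ln L_N^{(\ell)}<-1-y\Big)\le\frac1y\sum_{n\le m<M}(-\mathbb E_nX_m).\tag{20}$$

**Rational $a$.** Choose $\ell\geq1$ with $\ell a$ an integer. Equation (3) gives $v(x_{m+\ell})-v(x_m)=O(m^{-2})$, so the bound (19) is $O(m^{-2}\ln m)$. This is summable. By Eq. (20), $L^{(\ell)}_N$ has a positive limit, and collapse fails.

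**Irrational $a$.** Along a subsequence, $\sin x_m\to0$. Then $p_m\to0$, while $p_{m+\ell}\to\beta^2\sin^2\ell\theta>0$. So $\sum_mH_{m,\ell}=\infty$, and collapse occurs.

**The rate.** Almost every $a$ satisfies $\|ja\|\ge j^{-1-o(1)}$ as $j\to\infty$ [18]. Assume this, fix a small $\eta>0$, and let $M$ run over the powers of two.

The points $2aj$, $0\le j\le M$, are $M^{-1-o(1)}$-separated modulo one. Hence

$$\sum_{m<M}1/p_m\le M^{2+o(1)}.\tag{21}$$

Markov's inequality and the Borel–Cantelli lemma give $S_M\le M^{2+o(1)}$ almost surely.

Dirichlet's theorem provides a level $m_*<M$ with $\|a(m_*+1)\|\le1/M$. Necessarily $m_*\ge M^{1-o(1)}$, and so $p_{m_*}\le M^{-2+o(1)}$. Let $\mathcal E_M$ be the event that the block following the $(m_*-n)$-th emission is longer than $M^{2-\eta}$. Its complement has $\mathbb P_n$-probability at most $M^{-\eta+o(1)}$, so $\mathcal E_M$ eventually always occurs. Thus $S_M=M^{2+o(1)}$.

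For $0<|\ell|\le M^{2/3}$ we have

$$\|2a(m_*+1+\ell)\|\ge\|2a\ell\|-2/M\ge M^{-2/3-o(1)} .$$

It follows that $\mathbb P_{n+\ell}(\mathcal E_M)\le\exp(-M^{2/3-2\eta})$. Larger shifts have total Poisson weight below $\exp(-M^{2/3})$. Therefore

$$\mathbb E_n[Z_{S_M};\mathcal E_M]=\sum_{\ell\ne0}P_{n+\ell}\,\mathbb P_{n+\ell}(\mathcal E_M)\le2\exp(-M^{2/3-2\eta}).$$

The maximal inequality and the Borel–Cantelli lemma show that, for large $M$, $Z_N\le\exp(-\frac12M^{2/3-2\eta})$ for all $N\ge S_M$.

For the converse, Dirichlet's theorem provides $1\le\ell\le M^{2/3}$ with $\|\ell a\|\le M^{-2/3}$. By Eq. (4),

$$\|v(x_{m+\ell})-v(x_m)\|\lesssim M^{-2/3}+(m+1)^{-1}.$$

Equations (19) and (21) bound the sum in Eq. (20) by $M^{2/3+o(1)}$. So, for large $M$, $\ln L_N^{(\ell)}\ge-M^{2/3+\eta}$ for all $N\le S_M$. Since $P_{n+\ell}\ge\exp(-M^{2/3+o(1)})$, we obtain $Z_N\ge\exp(-2M^{2/3+\eta})$ for these $N$.

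Finally, choose $M$ with $S_M\le N<S_{2M}$, so that $M=N^{1/2+o(1)}$, and let $\eta$ tend to zero.

**Theorem 5.** *For $f(n)=\sqrt n$ and a coherent input, $\mathcal F_N\to1$ almost surely if $\lambda t/\pi$ is irrational, and $\lim\mathcal F_N<1$ almost surely if it is rational. For almost every $t$, almost surely,*

$$K_N=N^{1/2+o(1)},\qquad 1-\mathcal F_N=\exp\big(-N^{1/3+o(1)}\big).$$

### 3.5. The Mandel parameter and the Wigner function

The Mandel parameter is $Q=\operatorname{Var}(\hat n)/\langle\hat n\rangle-1$. Suppose that $\langle\hat n^2\rangle$ is initially finite. The photon-number variance of $\rho_N$ equals the variance of $w_N$, which stays bounded by martingale convergence. The mean is at least $K_N\to\infty$. Hence, almost surely,

$$Q_N=-1+O(1/K_N).$$

This holds on both sides of the threshold, so the limit $Q_N\to-1$ does not by itself show that a Fock state has formed.

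The Wigner function is $2/\pi$ times the expectation of a displaced parity operator. It therefore differs from that of the nearest Fock state by at most $(4/\pi)\sqrt{1-\mathcal F_N}$, uniformly in phase space. For the state $|m\rangle$,

$$W_m(z)=\frac2\pi(-1)^me^{-2|z|^2}L_m(4|z|^2),$$

where $L_m$ is a Laguerre polynomial.

For odd $m$, $W_m(0)=-2/\pi$. For even $m\to\infty$, use $L_m(y/m)\to J_0(2\sqrt y)$ [19] and $\min J_0<-0.40$. Whenever collapse occurs, it follows that almost surely

$$\min_zW(z)<-\tfrac14\quad\text{for all sufficiently large }N.$$

## 4. Summary and conclusions

We obtained the exact field after any number of V-type atoms, for every detection record. Under the assumptions of Section 2, we proved the following.

- For $f(n)=n^{\gamma-1/2}$ with $0<\gamma<1$, the field collapses onto a Fock state without post-selection exactly when $\gamma\ge1/3$.
- For $\gamma\le1/2$, the photon number grows as $[(1+\gamma)\Gamma N]^{1/(1+\gamma)}$. The collapse follows a power law at $\gamma=1/3$ and a stretched exponential for $1/3<\gamma\le1/2$, with exact constants for every initial field of finite energy.
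- With constant coupling and a coherent input, the rate is given by Eq. (16). Its exponent $1/3$ is optimal among all measurements on the atoms.
- For $f(n)=\sqrt n$, collapse of a coherent state is decided by the irrationality of $\lambda t/\pi$. The exponent is $1/3$ for almost every transit time.
- For finite initial photon-number variance, the Mandel parameter tends to $-1$. Whenever collapse occurs, the minimum of the Wigner function eventually stays below $-1/4$.

These results concern a lossless cavity, perfect detection and a fixed transit time. The asymptotics are not uniform as $\Gamma\to0$. The photon number of the Fock state is read from the record and keeps growing, and protocols that adjust the transit times [6] are not subject to Theorem 4. For $1/2<\gamma<1$ we proved collapse but did not determine its rate.
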